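\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\GK}{GKdim}
\numberwithin{equation}{section}

\title{Substitutions and the automaton property of Hecke--Kiselman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of M\k{e}cel and Okni\'nski that the
Hecke--Kiselman algebra of a finite oriented graph is automaton for every
deg-lex order. The monoid is made to act by substitutions on a free monoid, and
a normal word is read off from its action, one letter at a time. No form of the
diamond lemma is needed. As consequences, a finite Gr\"obner basis is recovered
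for an oriented cycle, and a conjecture of Collina and D'Andrea on acyclic
graphs is confirmed.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a finite simple oriented graph, so that there are no loops and
any two vertices are joined by at most one arrow. The Hecke--Kiselman monoid
$\HK_\Theta$, introduced by Ganyushkin and Mazorchuk in~\cite{maz}, is generated
by the vertices of $\Theta$ subject to the following relations:
\begin{itemize}
\item $t^2=t$ for every vertex $t$,
\item $st=ts$ if no arrow joins $s$ and $t$,
\item $sts=tst=st$ if there is an arrow $s\to t$.
\end{itemize}

\noindent An algebra is automaton in the sense of Ufnarovskii~\cite{ufn} if its
normal words form a regular language. The purpose of this paper is to give a
simple proof of the following result of M\k{e}cel and
Okni\'nski~\cite[Theorem~1.1]{mo}.

\begin{theorem}\label{main}
Let $k$ be a field and let $\Theta$ be a finite simple oriented graph. For every
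deg-lex order on the free monoid generated by the vertices of $\Theta$, the
algebra $A=k[\HK_\Theta]$ is automaton. In particular, its Gelfand--Kirillov
dimension $\GK(A)$ is either an integer or infinite.
\end{theorem}

\noindent Three regular families of words that cannot be factors of a normal
word were found in~\cite{mo}. The difficulty is to show that two different words
avoiding these factors never represent the same element. In~\cite{mo} this is
done with Bergman's diamond lemma~\cite{ber}, by resolving 35 families of
ambiguities.\\

\noindent The shortest earlier route known to us goes through the work of
Aragona and D'Andrea~\cite{ad}, who proved that words avoiding the first two
families are unique up to commutations. Their proof combines Huet's theorem on
confluence modulo an equivalence~\cite{huet}, a local confluence lemma of
Kudryavtseva and Mazorchuk~\cite[Lemma~8]{kun}, and a verification that
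cancellations are compatible with commutations. Theorem~\ref{main} follows on
adding the description, due to Anisimov and Knuth~\cite{ak}, of the
lexicographically least word in a commutation class.\\

\noindent Our proof uses none of these four ingredients, and it never compares
two ways of rewriting a word. A vertex $t$ acts on words by replacing the letter
$t$ with a marker followed by the list of all $y$ such that $y\to t$. A single
induction shows that, if $w$ avoids the three families, then the first letter of
$w$ can be recognized from the action of $w$, and its effect can be undone. Each
family is used exactly once in this argument. The only results quoted are two
general facts on regular languages, on which~\cite{mo} also relies.\\

\noindent Separating normal forms by an action is a classical method; for paths
and cycles, actions were used by Lebed~\cite{leb}. Our substitutions have two
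close predecessors. Erasing the markers and letting the letters commute gives
the linear representation of~\cite[Proposition~7]{maz}, studied for general
graphs by Forsberg~\cite{for}. The substitutions can also be viewed as an update
system of the kind considered by Collina and D'Andrea~\cite{cd}, who used the
normal form theorem of~\cite{kun} to construct a faithful system on the complete
acyclic graph. The verification of the relations in Lemma~\ref{action} is
essentially the one in~\cite{cd} and~\cite{for}. Our contribution is the
decoding argument, which works for every oriented graph and yields faithfulness
and the normal form together.\\

\noindent Section~2 contains the notation and the easy half of the description
of normal words. Theorem~\ref{main} is proved in Section~3. Section~4, which is
not needed for that proof, gives applications to cycles and to acyclic graphs.

\section{Definitions and auxiliary facts}

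Let $X=\{x_1,\dotsc,x_n\}$ be the set of vertices of $\Theta$. We write
$\langle Y\rangle$ for the free monoid on a set $Y$, with empty word $1$, and we
put $F=\langle X\rangle$. A factor of a word is a string of its consecutive
letters. Fix an arbitrary linear order on $X$ and extend it to the deg-lex order
on $F$. We write $u\equiv w$ if $u,w\in F$ represent the same element of
$\HK_\Theta$.\\

\noindent A word is \emph{normal} if it is not the leading monomial of an
element of the kernel $J$ of the natural map $k[F]\to A$. Since $J$ is spanned
by the differences $u-w$ with $u\equiv w$, the normal words are exactly the
least elements of the $\equiv$-classes. The set of normal words is denoted by
$N(A)$. We will use two standard facts.
\begin{itemize}
\item[(R1)] Finite subsets of $F$ and the sets $\langle Y\rangle$, for
$Y\subseteq X$, are regular. Regular languages are closed under finite unions,
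products and complements, see~\cite{hu}.
\item[(R2)] The Gelfand--Kirillov dimension of any automaton algebra is either
an integer or infinite, see~\cite{ufnar}, Theorem~3 on page~97 and Theorem~1 on
page~90.
\end{itemize}

\noindent We adopt the following notation from~\cite{mo}. Let $t\in X$ and
$v\in F$. Then $v\nrightarrow t$ means that $v$ contains neither $t$ nor a
letter $y$ with $y\to t$. Likewise, $t\nrightarrow v$ means that $v$ contains
neither $t$ nor a letter $y$ with $t\to y$. If both hold, we write
$t\nleftrightarrow v$. The following words, where $s,t\in X$ and $v\in F$, will
be called \emph{forbidden}:
\begin{itemize}
\item[(i)] $tvt$, where $v\nrightarrow t$,
\item[(ii)] $tvt$, where $t\nrightarrow v$,
\item[(iii)] $svt$, where $s>t$ and $t\nleftrightarrow sv$.
\end{itemize}
A word is \emph{reduced} if it has no forbidden factor. Clearly, factors of
reduced words are reduced. The next lemma is known, see~\cite{ad,mo}.

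\begin{lemma}\label{easy}
In cases {\rm (i), (ii), (iii)} we have, respectively,
\begin{equation}\label{rules}
tvt\equiv tv,\qquad tvt\equiv vt,\qquad svt\equiv tsv.
\end{equation}
Consequently, every normal word is reduced.
\end{lemma}

\begin{proof}
In case (i) we use induction on the length of $v$, starting from $tt\equiv t$.
Let $v=uy$ with $y\in X$. Either $t\to y$ or the letters $t,y$ commute, so
$tyt\equiv ty$. Since $tu\equiv tut$ by induction, we get
$tuyt\equiv tutyt\equiv tuty\equiv tuy$. Case (ii) is the mirror image of case
(i). In case (iii), $t$ commutes with every letter of $sv$. Each right-hand side
in~\eqref{rules} is smaller than the left-hand side, so a word with a forbidden
factor is not the least in its class.
\end{proof}

\section{Normal words in the oriented graphs case}

This section is devoted to the converse of the last assertion.

\begin{theorem}\label{normal}
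Different reduced words represent different elements of $\HK_\Theta$.
Consequently, $N(A)$ is the set of reduced words.
\end{theorem}

\noindent Let $X'=\{t': t\in X\}$ be a set of new letters, called
\emph{markers}. The \emph{block} of a vertex $t$ is the word
\[
\hat t=t'y_1\cdots y_r,
\]
where $y_1<\cdots<y_r$ are all the vertices with an arrow to $t$. Thus a letter
$y\in X$ occurs in $\hat t$ if and only if $y\to t$. Let $\sigma_t$ be the
endomorphism of $\langle X\cup X'\rangle$ that sends $t$ to $\hat t$ and fixes
all other letters. Since $\Theta$ has no loops, $t$ does not occur in any word
$\sigma_t(z)$. For $w=t_1\cdots t_m\in F$ we put
\[
\sigma_w=\sigma_{t_1}\circ\cdots\circ\sigma_{t_m},\qquad
E(w)=\sigma_w(x_1\cdots x_n).
\]
In other words, $E(1)=x_1\cdots x_n$ and $E(au)=\sigma_a(E(u))$ for $a\in X$ and
$u\in F$.

\begin{lemma}\label{action}
If $u\equiv w$, then $\sigma_u=\sigma_w$, and hence $E(u)=E(w)$.
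\end{lemma}

\begin{proof}
We check the defining relations. As $t$ does not occur in $\hat t$, we have
$\sigma_{tt}=\sigma_t$. Let $s\ne t$ and assume that there is no arrow $t\to s$.
The map $\sigma_{st}$ is given by
\[
s\mapsto\hat s,\qquad t\mapsto\sigma_s(\hat t),
\]
all other letters being fixed. Neither $\hat s$ nor $\sigma_s(\hat t)$ contains
$s$ or $t$. Therefore $\sigma_{tst}=\sigma_{st}$. Also
$\sigma_{sts}(s)=\sigma_{st}(\hat s)=\hat s=\sigma_{st}(s)$, whence
$\sigma_{sts}=\sigma_{st}$. If there is no arrow $s\to t$ either, then
$\sigma_s(\hat t)=\hat t$, and $\sigma_{st}=\sigma_{ts}$ by symmetry.
\end{proof}

\noindent We will recover a reduced word $w$ from $E(w)$. The role of the
markers is the following.

\begin{obs}\label{blocks}
Let $a\in X$ and $z\in\langle X\cup X'\rangle$. An occurrence of a block in
$\sigma_a(z)$ either is one of the copies of $\hat a$ inserted by $\sigma_a$, or
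was already present in $z$.
\end{obs}

\begin{proof}
A block contains exactly one marker, which is its first letter and determines
it. So two different occurrences of blocks in a word cannot overlap. Hence an
occurrence that is not an inserted copy of $\hat a$ is disjoint from all these
copies, and it lies in a factor of $z$ left unchanged by $\sigma_a$.
\end{proof}

\begin{lemma}\label{key}
Let $w\in F$ be reduced and let $t\in X$.
\begin{itemize}
\item[(a)] If $w$ begins with $t$, then $\hat t$ is a factor of $E(w)$.
\item[(b)] If $\hat t$ is a factor of $E(w)$, then $w$ has a prefix $vt$ with
$v\nrightarrow t$.
\item[(c)] If $t$ does not occur in $E(w)$, then $w$ has a prefix $vt$ with
$t\nrightarrow v$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the three assertions together, for all $t$, by induction on the length
of $w$. They are vacuous for $w=1$. Let $w=au$ with $a\in X$, so that $u$ is
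reduced and $E(w)=\sigma_a(E(u))$.

The letter $a$ occurs in $E(u)$, since otherwise (c), applied to $u$, would give
a prefix $ava$ of $w$ of type~(ii). Hence $\hat a$ is a factor of $E(w)$, which
proves (a). If $t=a$, then (b) and (c) hold with $v=1$. So let $t\ne a$.

Assume that $\hat t$ is a factor of $E(w)$. As $a$ does not occur in $E(w)$, it
does not occur in $\hat t$, so $a\nrightarrow t$. By Observation~\ref{blocks},
$\hat t$ is a factor of $E(u)$. By induction $u$ has a prefix $vt$ with
$v\nrightarrow t$, and the prefix $avt$ of $w$ is as required in (b).

Assume that $t$ does not occur in $E(w)$. Then it does not occur in the factor
$\hat a$, so $t\nrightarrow a$. Nor does it occur in $E(u)$, because $\sigma_a$
fixes $t$. By induction $u$ has a prefix $vt$ with $t\nrightarrow v$, and the
prefix $avt$ of $w$ is as required in (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
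We show by induction on length that a reduced word $w$ is determined by $E(w)$.
By Lemma~\ref{key}(a), $w=1$ if and only if $E(w)$ has no markers. For $w=au$,
with $a\in X$, it suffices to establish the following two rules.

\medskip\noindent\emph{1. The letter $a$ is the least $t\in X$ such that $E(w)$
contains the factor $\hat t$ but not the letter $t$.}

The letter $a$ has both properties, by Lemma~\ref{key}(a) and the definition of
$\sigma_a$. Suppose that some $t<a$ has them too. The prefixes of $w$ given by
Lemma~\ref{key}(b) and (c) both end at the first occurrence of $t$, so they
coincide. This common prefix is a word $avt$ with $t\nleftrightarrow av$. It is
of type~(iii), a contradiction.

\medskip\noindent\emph{2. The word $E(u)$ is obtained from $E(w)$ by replacing
every occurrence of $\hat a$ with $a$.}

The block $\hat a$ is not a factor of $E(u)$, since otherwise
Lemma~\ref{key}(b), applied to $u$, would give a prefix $ava$ of $w$ of
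type~(i). By Observation~\ref{blocks}, the occurrences of $\hat a$ in
$E(w)=\sigma_a(E(u))$ are therefore exactly the inserted ones.

\medskip\noindent Thus $E$ is injective on reduced words. By Lemma~\ref{action},
each $\equiv$-class contains at most one reduced word. By Lemma~\ref{easy}, the
normal word of the class is such a word. The result follows.
\end{proof}

\noindent The main result is now immediate.

\begin{proof}[Proof of Theorem~\ref{main}]
For $t\in X$ let $Y_t=\{y\in X: y\nrightarrow t\}$ and
$Z_t=\{y\in X: t\nrightarrow y\}$. The set $W$ of forbidden words is the union
of the finitely many sets
\[
t\langle Y_t\rangle t,\qquad t\langle Z_t\rangle t,\qquad
s\langle Y_t\cap Z_t\rangle t\qquad (t\in X,\ s\in Y_t\cap Z_t,\ s>t).
\]
By Theorem~\ref{normal} we have $N(A)=F\setminus FWF$, and this set is regular
by (R1). So $A$ is automaton. The assertion on $\GK(A)$ follows from (R2).
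\end{proof}

\noindent The smallest graph with an arrow already shows that both tests in
rule~1 are needed.

\begin{example}
Let $\Theta$ be the graph $a\to b$, with $E(1)=ab$. Then $\hat a=a'$ and
$\hat b=b'a$. The word $E(ba)=a'b'a$ contains both blocks, but only the letter
$b$ is missing from it. Both $a$ and $b$ are missing from $E(ab)=a'b'a'$, but
its only block is $\hat a$.
\end{example}

\section{Cycles and acyclic graphs}

Let $G\subseteq J$ be the set of differences of the two sides of all the
relations~\eqref{rules}. By Theorem~\ref{normal}, the leading monomial of every
nonzero element of $J$ has a factor that is the leading monomial of an element
of $G$. So $G$ is a Gr\"obner basis of $A$, which is~\cite[Theorem~3.1]{mo}.
Two further consequences depend on a familiar bound, compare~\cite{kun}.

\begin{obs}\label{bound}
If $Y\subseteq X$ spans a subgraph with no oriented cycles, then every reduced
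word in $\langle Y\rangle$ has length at most $2^{|Y|}-1$.
\end{obs}

\begin{proof}
This is clear for $Y=\emptyset$. Otherwise choose $y\in Y$ that receives no
arrow from $Y$. It occurs at most once in a reduced word of $\langle Y\rangle$,
since two successive occurrences would give a factor of type~(i). The word is
thus $u$ or $uyv$, with $u,v\in\langle Y\setminus\{y\}\rangle$ reduced, and
induction on $|Y|$ applies.
\end{proof}

\noindent The next result was obtained in~\cite[Section~4]{mo} for the natural
order on the vertices of a cycle, together with an explicit list of relations.
We prove only the finiteness, but for an arbitrary order.

\begin{theorem}
If $\Theta$ is an oriented cycle, then $k[\HK_\Theta]$ has a finite Gr\"obner
basis with respect to every deg-lex order.
\end{theorem}

\begin{proof}
The elements of $G$ whose leading words have no proper forbidden factor still
form a Gr\"obner basis. Such a leading word has the form $svt$, possibly with
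$s=t$, where $v$ is reduced and does not contain $t$. Removing $t$ from $\Theta$
leaves a path, so Observation~\ref{bound} bounds the length of $v$.
\end{proof}

\noindent Finally, let $\Theta$ be acyclic. An \emph{update system} on $\Theta$,
as defined in~\cite{cd}, consists of finite sets $S_t$ and functions
$f_t\colon\prod_{t\to y}S_y\to S_t$, for $t\in X$. Let $\Phi_t$ be the map of
$\prod_{x\in X}S_x$ to itself that replaces the coordinate $t$ with the value of
$f_t$. These maps satisfy the defining relations of $\HK_\Theta$,
see~\cite[Section~2]{cd}, so they define a left action $w\mapsto\Phi_w$ of this
monoid. Collina and D'Andrea proved the following statement for complete acyclic
graphs and conjectured it in general.

\begin{theorem}
Every finite acyclic oriented graph $\Theta$ admits an update system on which
$\HK_\Theta$ acts faithfully.
\end{theorem}

\begin{proof}
Let $\Theta^{\rm op}$ be the graph with all arrows reversed. Reversal of words,
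$w\mapsto\overline w$, induces an anti-isomorphism from $\HK_\Theta$ to
$\HK_{\Theta^{\rm op}}$. In this proof the blocks and the maps $\sigma_w$ and
$E$ are those of $\Theta^{\rm op}$. Thus $\hat t=t'y_1\cdots y_r$ lists the
vertices $y_i$ with $t\to y_i$ in $\Theta$.

The sets $S_t=\{\sigma_w(t): w\in F\}$ are finite by Lemmas~\ref{easy}
and~\ref{action} and Observation~\ref{bound}. Put
$f_t(z_1,\dotsc,z_r)=t'z_1\cdots z_r$ if this word lies in $S_t$, and
$f_t(z_1,\dotsc,z_r)=t$ otherwise. Since
$\sigma_{wt}(t)=t'\sigma_w(y_1)\cdots\sigma_w(y_r)$, the map $\Phi_t$ sends
$(\sigma_w(x))_{x\in X}$ to $(\sigma_{wt}(x))_{x\in X}$. Hence $\Phi_w$ sends
$(x)_{x\in X}$ to $(\sigma_{\overline w}(x))_{x\in X}$, so $\Phi_w$ determines
$E(\overline w)$. By Lemma~\ref{action} and the proof of Theorem~\ref{normal},
this word determines the element of $\HK_{\Theta^{\rm op}}$ represented by
$\overline w$, and therefore the element of $\HK_\Theta$ represented by $w$.
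\end{proof}

\end{document}
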